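\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Polynomial interpolation is never quasi-optimal]{Polynomial interpolation on spheres, balls and simplices is never quasi-optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an interval, interpolation at Gauss or Gauss--Lobatto nodes approximates smooth functions at the optimal rate. Nodes of the same quality have long been sought for the triangle, the disk and the sphere. Recent work excludes uniformly stable sampling at the minimal number of points on balls and spheres, but stable sampling is not necessary for accuracy on smooth functions.

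This article shows that no Lagrange or Hermite scheme of degree $n$ on a sphere, ball or simplex of dimension $d\ge2$ is quasi-optimal uniformly in $n$, even on polynomials of degree $n+1$. For some such polynomial, the $L_2$ error exceeds the best one by a factor $c(\log\log\log n)^{1/3}$. Consequently, every sequence of schemes is suboptimal for some entire function. For $C^s$ functions, with the error measured in $W_2^\sigma$, the order $n^{\sigma-s}$ is missed by at least a power of $\log\log n$. The proofs rest on a lower bound for the number of low degree polynomials in an ideal which has generators of moderate norm.
\end{abstract}

\maketitle

\section{Introduction}
In one variable, well chosen nodes make polynomial interpolation as accurate as best approximation. If $I$ interpolates at the $n+1$ Gauss nodes of a measure $\mu$, then $If$ is the best $L_2(\mu)$ approximation to every polynomial $f$ of degree $n+1$. If $I$ interpolates at the Gauss--Lobatto--Legendre nodes, then Bernardi and Maday \cite{BM} showed that
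\begin{equation}\label{optimal}
\|f-If\|_{W_2^\sigma}\le Cn^{\sigma-s}\|f\|_{W_2^s}
\end{equation}
for $\sigma\in\{0,1\}$ and $s\ge2$, with $C$ independent of $n$. On the triangle, the disk and the sphere, no nodes are known which have either property, even up to a constant factor. To our knowledge, their existence has remained open. The purpose of this paper is to prove that they do not exist.

One source of the question is the spectral element method. On quadrilaterals and hexahedra, its analysis relies on the tensor product form of (\ref{optimal}). For simplices, many substitutes for the Gauss--Lobatto nodes have been proposed and compared numerically, see for instance \cite{CB,Hes,TWV,Isaac}. Optimal estimates have been obtained by changing the problem, for example by mapping a tensor grid onto the triangle and enlarging the polynomial space \cite{SLW}.

A second source is approximation on the sphere. Hyperinterpolation \cite{Sloan} and weighted least squares \cite{LW} reach the optimal order by using more samples than unknowns. Womersley and Sloan \cite{WS} asked, with emphasis on the uniform norm, how closely true interpolation can match hyperinterpolation.

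\subsection{Stability and accuracy}
The known obstructions concern the stability of sampling. Marzo \cite{Marzo} proved that unisolvent arrays on the sphere cannot satisfy uniform $L_p$ Marcinkiewicz--Zygmund inequalities when $p\ne2$. Antezana, Marzo and Ortega-Cerd\`a \cite{AMO} ruled out orthogonal bases of reproducing kernels on the ball. Wan \cite{Wan} and Ortega-Cerd\`a \cite{OC} recently proved that a ball has no Riesz basis of exponentials. Huang \cite{Huang} deduced that two-sided $L_2$ Marcinkiewicz--Zygmund inequalities with fixed constants, on balls and spheres, require a fixed proportion of extra nodes.

These results do not exclude (\ref{optimal}). An error bound for smooth functions gives no control of the interpolant of arbitrary data, and it permits nodes to cluster or to coalesce. A bound for the single degree $n+1$ is weaker still: it constrains $I$ on only about $n^{d-1}$ functions, while there are about $n^d$ nodes.

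We show that even this bound fails. Let $I$ be any Lagrange or Hermite projector onto the polynomials $\Pol_n$ of total degree at most $n$ on a sphere, ball or simplex of dimension $d\ge2$. Theorem \ref{main_poly} provides $f\in\Pol_{n+1}\setminus\Pol_n$ with
\begin{equation}\label{intro_poly}
\|f-If\|_{L_2}\ge c\,(\log\log\log n)^{1/3}\min_{p\in\Pol_n}\|f-p\|_{L_2}.
\end{equation}
Thus no amount of smoothness, analyticity included, restores quasi-optimality. For finite smoothness we obtain a larger loss. Theorem \ref{main_Sobolev} gives
\begin{equation}\label{intro_Sobolev}
\sup_{\|f\|_{C^s}\le1}\|f-If\|_{W_2^\sigma}\ge c\,n^{\sigma-s}(\log\log n)^{\beta}
\end{equation}
for all integers $s\ge\sigma\ge0$, with $\beta>0$. The shape of the domain matters here. On the square with the product Chebyshev measure, the explicit generators in \cite{Padua} show that interpolation at the Padua points is quasi-optimal on $\Pol_{n+1}$.

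The proof uses only that the kernel of $I$ is an ideal. We multiply the errors $f-If$, $f\in\Pol_{n+1}$, by slowly varying polynomials and recombine them. If the errors are of moderate size, this produces many elements of the ideal which lie almost entirely in $\Pol_n$. A determinant estimate shows that there can be only few of these. The device of shifting a spectrum across its own boundary comes from work on Riesz bases \cite{KNO,OC}. In particular, Lemma \ref{flat} is a quantitative counterpart of the observation in \cite{OC} that a sphere meets its translates in null sets.

\subsection{Outline}
Section \ref{S:background} fixes notation and collects facts about spherical harmonics.

In section \ref{S:local} we localize an operator at many scales, and show that at most scales it moves little mass from degrees below a threshold to degrees above it.

Section \ref{S:ideals} applies this to polynomial ideals on the sphere.

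Section \ref{S:main} lifts the ball and the simplex to the sphere and proves (\ref{intro_poly}) and (\ref{intro_Sobolev}).

\section{Notation and Background}\label{S:background}
We assume $d\ge2$ throughout. Positive constants $c,C$ may depend on $d$ and on data declared to be fixed, but never on a degree, an ideal or a projector. Scalars are real, except in Fourier arguments. The Hilbert--Schmidt norm is $\|\cdot\|_{\HS}$. We identify an integral operator with its kernel, and write $\odot$ for the pointwise product of kernels.

\smallskip
\paragraph{\bf Domains and projectors}
The domain $\Omega$ and the measure $\mu$ are fixed, and are one of the following:
\begin{itemize}
\item the unit sphere $\Sph^d\subset\R^{d+1}$ with surface measure;
\item the unit ball of $\R^d$ with $\mathrm{d}\mu=(1-|t|^2)^{\alpha_{d+1}}\dif t$;
\item the simplex $\{t\in\R^d\mid t_1,\dots,t_{d+1}\ge0\}$, where $t_{d+1}=1-t_1-\dots-t_d$, with $\mathrm{d}\mu=\prod_{i=1}^{d+1} t_i^{\alpha_i}\dif t$.
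\end{itemize}
All exponents satisfy $\alpha_i>-1$. Let $\Pol$ be the algebra of polynomial functions on $\Omega$, and $\Pol_n$ the subspace of degree at most $n$. An \emph{ideal projector} of degree $n$ is a linear projector $I$ of $\Pol$ onto $\Pol_n$ whose kernel is an ideal, see \cite{deBoor}. Lagrange interpolation at any unisolvent set is an example. So is any unisolvent Hermite scheme which matches, at each node, all derivatives up to some order.

\smallskip
\paragraph{\bf Spherical harmonics}
On $\Sph^d$ we write $\Pi$ and $\Pi_k$ for the polynomial spaces, and $\|\cdot\|$ for the $L_2$ norm with respect to normalized surface measure. The standard facts used below can be found in \cite{DX}. Let $\Har_k$ be the space of harmonic polynomials on $\R^{d+1}$ which are homogeneous of degree $k$. Its dimension is
\[
h_k=\frac{(2k+d-1)(k+d-2)!}{k!\,(d-1)!}=\frac{2k^{d-1}}{(d-1)!}+O\bigl((1+k)^{d-2}\bigr),
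\]
and each orthonormal basis $(Y_i)$ satisfies $\sum_iY_i^2=h_k$ on $\Sph^d$. The orthogonal projector onto $\Har_k$ is $E_k$. We put $E_{>u}=\sum_{k>u}E_k$ and define $E_{\ge u}$ similarly.

\begin{lemma}\label{harmonics}
{\rm(a)} If $\xi\in\Sph^d$ and $Y\in\Har_{k+1}$, then
\[
\|\xi\cdot\nabla Y\|^2\le(k+1)^2\,\frac{h_{k+1}}{h_k}\,\|Y\|^2.
\]
{\rm(b)} Fix a monomial $w$ of degree $r$, and define $D_k:\Har_k\to\Har_{k+r}$ by $D_kY=E_{k+r}(wY)$. Then $D_k$ is a contraction, $\det(D_k^*D_k)\ge e^{-Ch_k}$, and $\|D_k\|_{\HS}^2\ge ch_k$.
\end{lemma}
\begin{proof}
Let $S:\Har_k\to\Har_{k+1}$ be given by $SY=E_{k+1}((\xi\cdot x)Y)$. Use the Gegenbauer basis with pole $\xi$. The three term recurrence shows that the squared singular values of $S$ are
\[
b_{m}=\frac{(k+1-m)(k+m+d-1)}{(2k+d+1)(2k+d-1)},\qquad 0\le m\le k,
\]
with multiplicities at most $C(k+1)^{d-2}$. The largest is $b_0$. For $Y\in\Har_{k+1}$, the polynomial $(2k+d+1)(\xi\cdot x)Y-|x|^2\,\xi\cdot\nabla Y$ is harmonic. Hence $\xi\cdot\nabla Y=(2k+d+1)S^*Y$. Since $(2k+d+1)^2b_0=(k+1)^2h_{k+1}/h_k$, part (a) follows.

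We have $b_m\ge c(k+1-m)/(k+1)$ and $\sum_m\log\frac{k+1}{k+1-m}\le k+1$. Therefore $\det(S^*S)\ge e^{-Ch_k}$. Because $S$ is a contraction, eigenvalue interlacing gives the same bound for the restriction of $S$ to any subspace. The map $D_k$ is a product of $r$ operators of this kind, which proves the determinant bound. The last claim follows from the arithmetic--geometric mean inequality.
\end{proof}

\paragraph{\bf Zonal kernels}
In the rest of this section and in section \ref{S:local}, we dilate $\Sph^d$ to the sphere $\Sph_N$ of integer radius $N$, and use its unnormalized surface measure. This changes neither traces nor Hilbert--Schmidt norms. Zonal kernels are written as functions of the geodesic distance $\varrho$.

Let $Z_k$ be the kernel of $E_k$, and let $\mathrm{d}\theta$ be surface measure on $\Sph^{d-1}$. By Laplace's formula, $Z_k(\varrho)/Z_k(0)$ is the mean over $\theta\in\Sph^{d-1}$ of $(\cos\frac{\varrho}{N}+i\theta_1\sin\frac{\varrho}{N})^k$. The base has modulus at most one and differs from $e^{i\theta_1\varrho/N}$ by $O(\varrho^2/N^2)$. Since $Z_k(0)=h_k/|\Sph_N|$, we obtain
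\begin{equation}\label{zonal}
NZ_k(\varrho)=\frac{(k/N)^{d-1}}{(2\pi)^{d}}\int_{\Sph^{d-1}}e^{i(k/N)\varrho\theta_1}\dif\theta+O\Bigl(\frac{(1+\varrho)^2}{N}\Bigr),\qquad k\le2N.
\end{equation}

Let $\varphi\in C^\infty[0,\infty)$ be supported in $[0,2]$ and constant near $0$. Put $K_\varphi=\sum_k\varphi(k/N)Z_k$. Let $K^\flat_\varphi$ be the radial kernel of the Fourier multiplier $\varphi(|\xi|)$ on $\R^d$. Summing (\ref{zonal}) gives a Riemann sum for $K_\varphi^\flat$, so
\begin{equation}\label{close}
|K_\varphi(\varrho)-K^\flat_\varphi(\varrho)|\le C\|\varphi\|_{C^1}(1+\varrho)^2/N.
\end{equation}
We also use the localization estimate
\begin{equation}\label{decay}
|K_\varphi(\varrho)|,\ |K^\flat_\varphi(\varrho)|\le C\|\varphi\|_{C^{3d+2}}(1+\varrho)^{-d-1}.
\end{equation}
For $K_\varphi$ this is proved in \cite[Section 2.6]{DX}. For $K_\varphi^\flat$ it follows by integration by parts.

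\section{Localization at many scales}\label{S:local}
Fix smooth functions $\phi,\gamma,\psi:\R\to[0,1]$ such that
\begin{itemize}
\item $\phi$ is supported in $[-1,1]$ and equals $1$ on $[0,\frac12]$;
\item $\gamma$ is supported in $[-\frac12,-\frac14]$ and equals $1$ on $[-\frac25,-\frac13]$;
\item $\psi$ is supported in $[-\frac18,2]$ and equals $1$ on $[0,1]$.
\end{itemize}
For $0<a\le\frac18$ and $u\ge0$, set
\[
\phi_a(u)=\phi\Bigl(\frac ua\Bigr),\qquad\gamma_a(u)=\gamma\Bigl(\frac{u-1}{a}\Bigr),\qquad\psi_a(u)=\psi\Bigl(\frac{u-1}{a}\Bigr).
\]
Thus $\gamma_a$ selects frequencies slightly below $1$, while $\psi_a$ covers those slightly above $1$, and the two supports are disjoint. We work with the scales
\[
a_1=\tfrac18,\qquad a_{j+1}=a_j^{4d}.
\]

\subsection{The Euclidean estimate}
For $A\in L_2(\R^d\times\Sph^{d-1})$, define a kernel $W^\flat$ and an operator $X_a^\flat$ on $L_2(\R^d)$ by
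\begin{equation}\label{Wflat}
W^\flat(x,y)=\int_{\Sph^{d-1}}A(x,\theta)e^{i\theta\cdot(x-y)}\dif\theta,
\qquad
X_a^\flat=a^{-d}\,(W^\flat\odot K^\flat_{\phi_a})\,K^\flat_{\gamma_a}.
\end{equation}

\begin{lemma}\label{flat}
We have $a\|X_a^\flat\|_{\HS}^2\le C\|A\|_{L_2}^2$ for $0<a\le\frac18$, and
\[
\sum_{j\ge1}a_j\,\bigl\|K^\flat_{\psi_{a_j}}X_{a_j}^\flat\bigr\|_{\HS}^2\le C\|A\|_{L_2}^2.
\]
\end{lemma}
\begin{proof}
Let $\widehat A(\xi,\theta)$ be the Fourier transform of $A$ in $x$. On the Fourier side, the kernel of $X_a^\flat$ at input frequency $\eta$ and output frequency $\eta+\xi$ is a constant multiple of
\[
a^{-d}\gamma_a(|\eta|)\int_{\Sph^{d-1}}\widehat A(\xi,\theta)\,\phi_a(|\eta-\theta|)\dif\theta.
\]
Write $\eta=|\eta|\omega$ and $F_\xi=|\widehat A(\xi,\cdot)|$. The modulus of this expression is at most $a^{-1}\gamma_a(|\eta|)P_aF_\xi(\omega)$, where
\[
P_aF(\omega)=a^{1-d}\int_{|\theta-\omega|\le2a}F(\theta)\dif\theta.
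\]
The operator $P_a$ is self-adjoint and uniformly bounded on $L_2(\Sph^{d-1})$ and $L_\infty(\Sph^{d-1})$. Moreover $\|P_a\|_{L_2\to L_\infty}\le Ca^{(1-d)/2}$. Integration in $|\eta|$ gives
$a\|X_a^\flat\|_{\HS}^2\le C\int\|P_aF_\xi\|_{L_2}^2\dif\xi$, and the first claim follows from Plancherel's theorem.

Composition with $K_{\psi_a}^\flat$ inserts the factor $\psi_a(|\eta+\xi|)$. If $\gamma_a(|\eta|)\psi_a(|\eta+\xi|)\ne0$, then $|\xi|\ge a/8$ and $\bigl||\omega+\xi|-1\bigr|\le3a$. Fix $\xi$ and define
\[
\Sigma_j=\bigl\{\omega\in\Sph^{d-1}\ \big|\ |2\omega\cdot\xi+|\xi|^2|\le8a_j\bigr\}\quad\text{if }|\xi|\ge a_j/8,
\]
with $\Sigma_j=\emptyset$ otherwise. Put $B_j=\chi_{\Sigma_j}P_{a_j}$. The $j$th term of the sum is then at most $C\int\|B_jF_\xi\|_{L_2}^2\dif\xi$. It suffices to prove that
\begin{equation}\label{Bessel}
\sum_j\|B_jF\|_{L_2}^2\le C\|F\|_{L_2}^2\qquad\text{uniformly in }\xi.
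\end{equation}

Since $d\ge2$, a slab of width $\delta$ meets $\Sph^{d-1}$ in a set of measure at most $C\delta^{1/2}$. Hence $|\Sigma_k|\le C(a_k/|\xi|)^{1/2}$. Let $j<k$ and $B_j\ne0$. Then $|\xi|\ge a_j/8$ and $a_j\ge a_k^{1/(4d)}$, so
\[
\|B_kB_j^*\|\le|\Sigma_k|^{1/2}\|P_{a_k}P_{a_j}\|_{L_2\to L_\infty}\le C\Bigl(\frac{a_k}{a_j}\Bigr)^{1/4}a_j^{(1-d)/2}\le Ca_k^{1/8}.
\]
Also $\|B_jB_j^*\|\le C$. The symmetric matrix $(\|B_kB_j^*\|)_{j,k}$ therefore has bounded row sums. By Schur's test, the block operator $(B_kB_j^*)_{j,k}$ is bounded, which is equivalent to (\ref{Bessel}).
\end{proof}

The slab estimate is the step which fails for $d=1$, and for a frequency region with flat faces.

\subsection{The estimate on the sphere}
Let $U:\Har_N\to\Pi$ be linear, and extend it by zero on $\Har_N^\perp$. Define
\begin{equation}\label{Va}
V_a(U)=a^{1-d}N\,(U\odot K_{\phi_a})\,K_{\gamma_a}.
\end{equation}
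We can write $K_{\phi_a}(x,y)=\sum_i c_iY_i(x)Y_i(y)$ with $\deg Y_i\le aN$, and then $(U\odot K_{\phi_a})v=\sum_ic_iY_i\,U(Y_iv)$. Consequently
\begin{equation}\label{range}
\operatorname{ran}V_a(U)\subset\operatorname{span}\{pu\mid p\in\Pi_{\lfloor aN\rfloor},\ u\in\operatorname{ran}U\}.
\end{equation}

\begin{proposition}\label{sphere}
There is $C_0=C_0(d)\ge1$ such that, if $N\ge a_L^{-C_0}$, the following hold for every $U$.
\begin{enumerate}
\item[(a)] For $j\le L$, $\tr V_{a_j}(U)=\lambda_ja_jN\tr(E_NU)$ with $\lambda_j\ge c$.
\item[(b)] For $j\le L$, $\|V_{a_j}(U)\|_{\HS}^2\le Ca_jN\|U\|_{\HS}^2$.
\item[(c)] $\sum_{j\le L}(a_jN)^{-1}\|K_{\psi_{a_j}}V_{a_j}(U)\|_{\HS}^2\le C\|U\|_{\HS}^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $a\in\{a_1,\dots,a_L\}$ and $R=N^\delta$. All errors below have the form
\[
\varepsilon=Ca^{-C}(R^{-1}+R^CN^{-1/2}).
\]
By choosing first $\delta=\delta(d)$ small and then $C_0$ large, we make $\varepsilon$ smaller than any prescribed constant.

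\smallskip\noindent\emph{Step 1: the trace.} By the Funk--Hecke formula, the zonal kernel $a^{-d}K_{\phi_a}\odot K_{\gamma_a}$ acts on $\Har_N$ as multiplication by
\[
\lambda=a^{-d}\int_{\Sph_N}K_{\phi_a}(\varrho)K_{\gamma_a}(\varrho)\frac{Z_N(\varrho)}{Z_N(0)}\dif y,\qquad\varrho=\dist(x,y).
\]
Since $U(x,\cdot)\in\Har_N$, we get $\tr V_a(U)=\lambda aN\int U(x,x)\dif x=\lambda aN\tr(E_NU)$. Use (\ref{decay}) for $\varrho>R$, and (\ref{zonal}), (\ref{close}) for $\varrho\le R$. Up to an error $\varepsilon$, the number $\lambda$ equals its Euclidean counterpart
\[
(2\pi a)^{-d}\int_{\R^d}\phi_a(|\eta-e_1|)\,\gamma_a(|\eta|)\dif\eta.
\]
The integrand is nonnegative, and equals $1$ on the ball of radius $a/30$ about $(1-\frac{11}{30}a)e_1$. This proves (a).

\smallskip\noindent\emph{Step 2: truncation.} Put $W=NU$ and $g(x)=N^{1/2}\|U(x,\cdot)\|_{L_2}$. Then $\|g\|_{L_2}^2=N\|U\|_{\HS}^2$, and $|W(x,y)|\le(NZ_N(0))^{1/2}g(x)\le Cg(x)$. Define
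\[
X_a=a^{-d}K_{\psi_a}(W\odot K_{\phi_a})K_{\gamma_a}.
\]
Claim (c) states that $\sum_{j\le L} a_j\|X_{a_j}\|_{\HS}^2\le C\|g\|_{L_2}^2$. For any zonal kernels $K_1,K_2,K_3$, Young's inequality gives
\[
\|K_1(W\odot K_2)K_3\|_{\HS}\le C\|K_1\|_{L_1}\|K_2\|_{L_2}\|K_3\|_{L_1}\|g\|_{L_2}.
\]
Let $X_{a,R}$ be obtained from $X_a$ by multiplying each of its three zonal kernels by $\min(1,(2-2\varrho/R)_+)$. By (\ref{decay}),
\begin{equation}\label{truncate}
\|X_a-X_{a,R}\|_{\HS}\le\varepsilon\|g\|_{L_2}.
\end{equation}
Since $|W^\flat(x,y)|\le C\|A(x,\cdot)\|_{L_2}$, the same truncation changes $K^\flat_{\psi_a}X_a^\flat$ by at most $\varepsilon\|A\|_{L_2}$.

\smallskip\noindent\emph{Step 3: plane waves on a cap.} Fix $z\in\Sph_N$. Let $\iota$ be the exponential map at $z$, restricted to the ball $B=B(0,4R)\subset\R^d$. It changes distances by $O(R^3/N^2)$, and its Jacobian is $1+O(R^2/N^2)$. Define $M_1:\Har_N\to L_2(B)$ and $M_2:L_2(\Sph^{d-1})\to L_2(B)$ by
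\[
M_1Y=N^{1/2}\,Y\circ\iota,\qquad M_2F(y)=(2\pi)^{-d/2}\int_{\Sph^{d-1}} F(\theta)e^{-i\theta\cdot y}\dif\theta.
\]
By (\ref{zonal}), the kernels of $M_1M_1^*$ and $M_2M_2^*$ differ by $O(R^2/N)$. Thus $M_1M_1^*\le M_2M_2^*+\varepsilon_1^2\,\mathrm{Id}$ with $\varepsilon_1^2=CR^{d+2}/N$.

Douglas's lemma \cite{Douglas} says that $M_1M_1^*\le MM^*$ implies $M_1=MS$ for a contraction $S$. Applied to the row operator $M=(M_2,\varepsilon_1\mathrm{Id})$, it gives contractions $S_1,S_2$ with $M_1=M_2S_1+\varepsilon_1S_2$. For $x\in B$, the harmonic $Y_x=N^{1/2}U(\iota x,\cdot)$ has norm $g(\iota x)$. Set
\[
A(x,\theta)=(2\pi)^{-d/2}e^{-i\theta\cdot x}(S_1Y_x)(\theta)\quad(x\in B),
\]
and $A(x,\theta)=0$ for $x\notin B$. With $g_z=\|g\|_{L_2(\iota B)}$ and $W^\flat$ as in (\ref{Wflat}), we obtain
\begin{equation}\label{Herglotz}
\|A\|_{L_2}\le Cg_z,\qquad\|W(\iota\,\cdot,\iota\,\cdot)-W^\flat\|_{L_2(B\times B)}\le C\varepsilon_1g_z.
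\end{equation}

\smallskip\noindent\emph{Step 4: comparison.} Let $\chi_z$ be the indicator of the cap of radius $R$ about $z$. Each truncated kernel has range $R$, so the integral which defines the kernel of $X_{a,R}\chi_z$ involves only points of $\iota B$. Pull it back to $B$. Replace the Jacobians by $1$, the zonal kernels by their Euclidean versions, and $W$ by $W^\flat$. The Euclidean kernels are uniformly bounded and Lipschitz. By (\ref{close}) and (\ref{Herglotz}), these replacements therefore cost at most $\varepsilon g_z$ in Hilbert--Schmidt norm. Removing the truncation as in Step 2 yields
\[
\|X_{a,R}\chi_z\|_{\HS}\le\|K^\flat_{\psi_a}X_a^\flat\|_{\HS}+\varepsilon g_z.
\]
The amplitude $A$ does not depend on $a$. Since $\sum a_j\le1$, Lemma \ref{flat} gives
\[
\sum_{j\le L}a_j\|X_{a_j,R}\chi_z\|_{\HS}^2\le Cg_z^2.
\]
Integrate over $z\in\Sph_N$ and divide by the volume of a cap of radius $R$. The result is $\sum_{j\le L}a_j\|X_{a_j,R}\|_{\HS}^2\le C\|g\|_{L_2}^2$. Together with (\ref{truncate}), this proves (c).

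For (b), repeat Steps 2--4 without the factor $K_{\psi_a}$, and use the first claim of Lemma \ref{flat}.
\end{proof}

\section{Ideals with generators of moderate norm}\label{S:ideals}
We return to the unit sphere. In this section $\J$ is an ideal of $\Pi$, and $\J_k=\J\cap\Pi_k$. Since $E_{\ge N}$ has kernel $\J_{N-1}$ on $\J_{N+q}$,
\begin{equation}\label{dimension}
\dim\J_{N+q}\le\dim\J_{N-1}+\sum_{k=N}^{N+q}h_k.
\end{equation}

\subsection{Elements which are almost of low degree}
The next result says that the components of degree at least $N$ cannot control nearly all of $\J_{N+q}$ for every $q$.

\begin{proposition}\label{criterion}
There is $c_*=c_*(d)>0$ with the following property. Let $\kappa,T\ge2$ and $\nu\ge N^{d-1}$, and suppose that
\begin{enumerate}
\item[(i)] some linear map $U:\Har_N\to\J_N$ satisfies
\[
\tr(E_NU)\ge h_N,\qquad\|E_{>N/2}U\|_{\HS}^2\le\kappa^2h_N;
\]
\item[(ii)] for each integer $1\le q\le N/8$, the inequality
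\[
\|E_{>3N/4}v\|\le T\|E_{\ge N}v\|
\]
holds on a subspace of $\J_{N+q}$ of codimension at most $c_*\kappa^{-2}qN^{d-1}+\nu$.
\end{enumerate}
Then $N^d\le\nu\exp\exp(C\kappa^2T^2)$.
\end{proposition}
\begin{proof}
Let $L=\lceil C_1\kappa^2T^2\rceil$, with $C_1=C_1(d)$ chosen below. Since $\log(1/a_L)\le3(4d)^L$, the conclusion holds if $N<a_L^{-C_0}$. We may therefore apply Proposition \ref{sphere}.

Let $U'=E_{>N/2}U$. By part (c), some $a\in\{a_1,\dots,a_L\}$ satisfies
\[
\|K_{\psi_a}V_a(U')\|_{\HS}^2\le C\kappa^2aN^d/L.
\]
Put $q=\lfloor aN\rfloor$ and $V=V_a(U)$. By (\ref{range}), $V$ maps into $\J_{N+q}$, while $V-V_a(U')$ maps into polynomials of degree at most $5N/8$. Also $\psi_a(k/N)=1$ for $N\le k\le N+q$. Hence
\begin{equation}\label{three}
\begin{gathered}
\tr V\ge caN^d,\qquad\|E_{>3N/4}V\|_{\HS}^2\le C\kappa^2aN^d,\\
\|E_{\ge N}V\|_{\HS}^2\le C\kappa^2aN^d/L.
\end{gathered}
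\end{equation}

Let $\G$ be the range of $K_{\gamma_a}$. It has dimension at most $CaN^d$, it involves only degrees above $3N/4$, and $V$ vanishes on $\G^\perp$. Let $\G_0\subset\G$ consist of the vectors which $V$ sends into the subspace from (ii). Let $\G_1$ be its orthogonal complement in $\G$, so that $\dim\G_1\le c_*\kappa^{-2}aN^d+\nu$. In an orthonormal basis $(e_i)$ adapted to $\G_0\oplus\G_1$,
\begin{align*}
\tr V&=\sum_i\langle E_{>3N/4}Ve_i,e_i\rangle\\
&\le(\dim\G_0)^{1/2}\,T\,\|E_{\ge N}V\|_{\HS}+(\dim\G_1)^{1/2}\|E_{>3N/4}V\|_{\HS}.
\end{align*}
Insert (\ref{three}) and divide by $aN^d$ to get
\[
c\le C\kappa TL^{-1/2}+C\Bigl(c_*+\frac{\kappa^2\nu}{aN^d}\Bigr)^{1/2}.
\]
For $C_1$ large and $c_*$ small, this forces $\nu\ge c\kappa^{-2}a_LN^d$, and the claim follows.
\end{proof}

\subsection{Generators of a single degree}
We now show that information about one degree implies both hypotheses.

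\begin{theorem}\label{ideal}
Fix a monomial $w$ of degree $r$, and let $N=l+r$ with $l\ge1$. Let $\kappa\ge2$. Suppose that a linear map $U_l:\Har_l\to\J$ satisfies
\[
U_lY-wY\in\Pi_{N-1}\quad(Y\in\Har_l),\qquad\|U_l\|_{\HS}^2\le\kappa^2h_l.
\]
Then
\[
N^d\le\bigl(\dim\J_{N-1}+N^{d-1}\bigr)\exp\exp\exp(C\kappa^3).
\]
\end{theorem}
\begin{proof}
We have $E_NU_l=D_l$. By Lemma \ref{harmonics}(b), a fixed multiple of $U_lD_l^*$ satisfies hypothesis (i) of Proposition \ref{criterion}, with $C\kappa$ in place of $\kappa$. It remains to check (ii).

For $k\ge l$, define $U_{k+1}:\Har_{k+1}\to\J$ recursively by
\begin{equation}\label{Euler}
U_{k+1}Y=\frac1{k+1}\sum_{i=1}^{d+1}x_i\,U_k(\partial_iY).
\end{equation}
Euler's identity and induction give $U_kY-wY\in\Pi_{k+r-1}$ for $Y\in\Har_k$. For $\xi\in\Sph^d$, let $\Lambda_{k,\xi}$ be the functional $Y\mapsto(U_kY)(\xi)$ on $\Har_k$. Then $\Lambda_{k+1,\xi}Y=\Lambda_{k,\xi}(\xi\cdot\nabla Y)/(k+1)$. By Lemma \ref{harmonics}(a), the quotient $\|\Lambda_{k,\xi}\|^2/h_k$ does not increase with $k$. Integration over $\xi$ gives
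\begin{equation}\label{propagate}
\|U_k\|_{\HS}^2\le\kappa^2h_k\qquad(k\ge l).
\end{equation}

Let $1\le q\le N/8$ and $\E=\bigoplus_{k=l}^{l+q}\Har_k$. Let $M:\E\to\J_{N+q}$ equal $U_k$ on $\Har_k$, and put $M'=E_{\ge N}M$. Compose $M'$ with the orthogonal projector onto $\bigoplus_{k=l}^{l+q}\operatorname{ran}D_k$. This does not increase the Gram determinant, and it gives a square block triangular matrix with diagonal blocks $D_k$. By Lemma \ref{harmonics}(b),
\[
\det(M'^*M')\ge e^{-C\dim\E}.
\]
In particular, $M$ is injective. On the other hand, (\ref{propagate}) and the arithmetic--geometric mean inequality give $\det(M^*M)\le\kappa^{2\dim\E}$.

The eigenvalues of the form $\|Mv\|^2$ relative to $\|M'v\|^2$ are all at least $1$, and their product is at most $(C\kappa^2)^{\dim\E}$. So at most $CqN^{d-1}\log\kappa/\log T$ of them exceed $T^2$. On the span of the remaining eigenvectors, $\|Mv\|\le T\|E_{\ge N}Mv\|$. By (\ref{dimension}), the codimension of $M\E$ in $\J_{N+q}$ is at most
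\[
\nu=\dim\J_{N-1}+CN^{d-1}.
\]
Thus (ii) holds with $T=\exp(C\kappa^3)$, and Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{remark}
Let $(Y_i)$ be an orthonormal basis of $\Har_N$, and let $u_i\in Y_i+\Pi_{N-1}$ satisfy $\sum\|u_i\|^2\le\kappa^2h_N$. Let $\J$ be the ideal they generate. The recursion (\ref{Euler}) with $w=1$ gives $\Pi=\J+\Pi_{N-1}$. So the $u_i$ have at most $\dim\Pi_{N-1}-\dim\J_{N-1}$ common zeros on $\Sph^d$. For large $N$ this is at most $(1-\delta)\dim\Pi_{N-1}$, with $\delta=\delta(d,\kappa)>0$. Bounded lower order corrections therefore cannot give spherical harmonics a nearly full set of Gauss nodes.
\end{remark}

\section{Lower bounds for the interpolation error}\label{S:main}
\subsection{Lifting to the sphere}
We use the classical maps $\pi:\Sph^d\to\Omega$ (see \cite{DX}), together with a set $\Gamma$ of coordinates and an integer $\tau$:
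\[
\begin{array}{llll}
\text{sphere:}&\pi(x)=x,&\Gamma=\emptyset,&\tau=1;\\
\text{ball:}&\pi(x)=(x_1,\dots,x_d),&\Gamma=\{d+1\},&\tau=1;\\
\text{simplex:}&\pi(x)=(x_1^2,\dots,x_d^2),&\Gamma=\{1,\dots,d+1\},&\tau=2.
\end{array}
\]
For $\epsilon\subset\Gamma$, put $x^\epsilon=\prod_{i\in\epsilon}x_i$, and let $\zeta=x^\Gamma$. Each $v\in\Pi$ is an orthogonal sum $\sum_\epsilon v_\epsilon$, where $v_\epsilon$ is odd in $x_i$ for $i\in\epsilon$ and even in $x_i$ for $i\in\Gamma\setminus\epsilon$. The maps $v\mapsto v_\epsilon$ preserve each $\Har_k$ and do not increase the uniform norm.

We identify $f\in\Pol$ with $f\circ\pi$. Then $\Pol_n=\{v\in\Pi_{\tau n}\mid v=v_\emptyset\}$ and $t_1=x_1^\tau$. The measure $\mu$ corresponds to a multiple of the weight $\prod_{i\in\Gamma}|x_i|^{2\alpha_i+1}$. Fix an even integer $m\ge2$ with $2m\ge2\alpha_i+1$ for all $i\in\Gamma$. Then
\begin{equation}\label{norms}
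c\|\zeta^mf\|\le\|f\|_{L_2(\mu)}\le C\|\zeta^{-m}f\|\qquad(f\in\Pol).
\end{equation}

Define monomials
\[
w_\epsilon=x^\epsilon\zeta^mx_1^{j_\epsilon},\qquad w=\zeta^m\prod_{\epsilon\subset\Gamma}w_\epsilon,
\]
where $j_\epsilon=2-|\epsilon|$ for the sphere and the ball, and $j_\epsilon=2d+4-2\lfloor|\epsilon|/2\rfloor$ for the simplex. Each $w_\epsilon$ is divisible by $t_1\zeta^m$, and $w_\epsilon v_\epsilon\in\Pol$ for every $v\in\Pi$. For large $n$, put
\[
r=\deg w,\qquad l=\tau(n+1)-\deg w_\emptyset,\qquad N=l+r.
\]
We have $\deg w_\epsilon\ge\deg w_\emptyset$, with equality except on the simplex with $|\epsilon|$ odd. In that case $Y_\epsilon=0$ for all $Y\in\Har_l$, because $l$ is even.

Let $I$ be an ideal projector of degree $n$, and let $\J$ be the ideal of $\Pi$ generated by $\ker I$. Define $\U:\Pi\to\J$ by
\[
\U v=\sum_{\epsilon\subset\Gamma}\frac{w}{w_\epsilon}\,(\mathrm{Id}-I)(w_\epsilon v_\epsilon).
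\]

\begin{lemma}\label{lift}
We have $\U v-wv\in\Pi_{N-1}$ for every $v\in\Pi$, and $\dim\J_{N-1}\le CN^{d-1}$.
\end{lemma}
\begin{proof}
The degree of $(w/w_\epsilon)I(w_\epsilon v_\epsilon)$ is at most $r-\deg w_\emptyset+\tau n=N-\tau$. This gives the first claim.

Let $v=\sum_ip_iu_i$ with $p_i\in\Pi$ and $u_i\in\ker I$. Then $x^\epsilon v_\epsilon=\sum_ix^\epsilon(p_i)_\epsilon u_i$ lies in $\ker I$, because $x^\epsilon(p_i)_\epsilon\in\Pol$. If $\deg v\le\tau n-d-1$, then $x^\epsilon v_\epsilon$ also lies in $\Pol_n$, so it vanishes. Hence $\J_{\tau n-d-1}=\{0\}$. Since $N-\tau n$ is constant, the second claim follows.
\end{proof}

\subsection{Main result for polynomials of degree $n+1$}
\begin{theorem}\label{main_poly}
There are $c>0$ and $n_0$, depending only on $\Omega$ and $\mu$, such that the following holds. For every ideal projector $I$ of degree $n\ge n_0$, there is $p\in\Pol_n$ with $\|p\|_{L_2(\mu)}=1$ for which $f=t_1p$ satisfies
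\[
\|f-If\|_{L_2(\mu)}\ge c\,(\log\log\log n)^{1/3}.
\]
\end{theorem}
Since $\|f\|_{L_2(\mu)}\le1$, this implies (\ref{intro_poly}). For Lagrange interpolation, the map $p\mapsto I(t_1p)$ is the collocation product with a coordinate function. Its eigenvalues lie in $[-1,1]$, yet its $L_2(\mu)$ norm tends to infinity for every choice of nodes.
\begin{proof}
Let $K$ be the norm of $p\mapsto(\mathrm{Id}-I)(t_1p)$ on $\Pol_n$, with respect to $L_2(\mu)$. For $Y\in\Har_l$, the polynomial $p=w_\epsilon Y_\epsilon/t_1$ lies in $\Pol_n$. By (\ref{norms}), $\|p\|_{L_2(\mu)}\le C\|Y\|$. Since $\zeta^m$ divides $w/w_\epsilon$, a second use of (\ref{norms}) gives $\|\U Y\|\le CK\|Y\|$.

By Lemma \ref{lift}, Theorem \ref{ideal} applies to the restriction of $\U$ to $\Har_l$, with $\kappa=2+CK$. It gives $N\le C\exp\exp\exp(C\kappa^3)$, which is the claim.
\end{proof}

\begin{corollary}
For each $n$, let $I_n$ be a Lagrange or Hermite projector of degree $n$. Then there is an entire function $f$, not equal on $\Omega$ to a polynomial, such that for all large $n$
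\[
\|f-I_nf\|_{L_2(\mu)}\ge c\,(\log\log\log n)^{1/3}\min_{p\in\Pol_n}\|f-p\|_{L_2(\mu)}.
\]
\end{corollary}
\begin{proof}
Let $f_k\in\Pol_{k+1}$, $k\ge n_0$, be given by Theorem \ref{main_poly}. Choose $c_k>0$ successively, so small that $c_k|f_k|\le2^{-k}$ on the complex ball of radius $k$ and
\[
c_k\bigl(1+\|I_nf_k\|_{L_2(\mu)}\bigr)\le2^{-k}c_n\qquad(n_0\le n<k).
\]
The series $f=\sum c_kf_k$ converges locally uniformly with all derivatives, so $f$ is entire and $I_n$ may be applied termwise. The terms with $k<n$ lie in $\Pol_n$. The best approximation error is therefore at most $2c_n$, while
$\|f-I_nf\|_{L_2(\mu)}\ge c_n(\|f_n-I_nf_n\|_{L_2(\mu)}-1)$.
\end{proof}

\subsection{Main result for Sobolev norms}
Here $W_2^\sigma(\Omega)$ is the usual unweighted Sobolev space.

\begin{theorem}\label{main_Sobolev}
Fix integers $s\ge\sigma\ge0$. There are $c,\beta>0$ and $n_0$ such that, for every ideal projector $I$ of degree $n\ge n_0$, some polynomial $f$ with $\|f\|_{C^s(\Omega)}=1$ satisfies
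\[
\|f-If\|_{W_2^\sigma(\Omega)}\ge c\,n^{\sigma-s}(\log\log n)^\beta.
\]
\end{theorem}
In particular, (\ref{optimal}) fails for every sequence of nodes. It also fails with $W_p^s$ on the right and $W_{p'}^\sigma$ on the left, for any $1\le p\le\infty$ and $2\le p'\le\infty$.
\begin{proof}
Take all $\alpha_i=0$ and $m=2s+2$ in the construction above. Suppose that
\begin{equation}\label{assume}
\|f-If\|_{W_2^\sigma(\Omega)}\le Kn^{\sigma-s}\|f\|_{C^s(\Omega)}\qquad(f\in\Pol).
\end{equation}
We must show that $K\ge c(\log\log n)^\beta$.

\smallskip\noindent\emph{Step 1: a bound for $\U$.} For $v\in\Pi_{4N}$ we claim that
\begin{equation}\label{Bernstein}
\|w_\epsilon v_\epsilon\|_{C^s(\Omega)}\le CN^s\|v\|_{L_\infty}.
\end{equation}
On the sphere this is Bernstein's inequality. Otherwise, consider the rotation fields $\mathcal R_i=x_{d+1}\partial_i-x_i\partial_{d+1}$. The derivative $\partial/\partial t_i$ lifts to $x_{d+1}^{-1}\mathcal R_i$ for the ball, and to $(2x_ix_{d+1})^{-1}\mathcal R_i$ for the simplex. Let $j\ge2$ and $\deg u\le CN$. Either operator maps $\zeta^ju$ to $\zeta^{j-2}\tilde u$, where $\tilde u$ is a polynomial of degree at most $\deg u+C$. Bernstein's inequality gives $\|\tilde u\|_{L_\infty}\le CN\|u\|_{L_\infty}$. As $m\ge2s$, iteration proves (\ref{Bernstein}).

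The derivatives of $w/w_\epsilon$ up to order $\sigma$ are $O(|\zeta|)$, the map $\pi$ is smooth, and $\mu$ corresponds to the weight $|\zeta|$. Hence $\|(w/w_\epsilon)u\|_{W_2^\sigma(\Sph^d)}\le C\|u\|_{W_2^\sigma(\Omega)}$ for $u\in\Pol$. With (\ref{assume}) and (\ref{Bernstein}), this yields
\[
\|E_{>N/2}\,\U v\|\le CN^{-\sigma}\|\U v\|_{W_2^\sigma(\Sph^d)}\le CK\|v\|_{L_\infty}\qquad(v\in\Pi_{4N}).
\]

The operator $\Phi=\sum_k\phi(k/(4N))E_k$ maps into $\Pi_{4N}$ and fixes $\Pi_{2N}$. It is uniformly bounded on $C(\Sph^d)$, by (\ref{decay}) with $2N$ in place of $N$. So $S=E_{>N/2}\,\U\Phi$ maps $C(\Sph^d)$ to $L_2$ with norm at most $CK$. The little Grothendieck inequality \cite[Section 5]{Pisier} states that every operator $S$ from $C(\Sph^d)$ to a Hilbert space satisfies
\[
\sum_i\|Sv_i\|^2\le\frac\pi2\|S\|^2\Bigl\|\sum_iv_i^2\Bigr\|_{L_\infty}.
\]
Apply it to an orthonormal basis of $\Har_k$. With $\kappa=2+CK$, we obtain
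\begin{equation}\label{shells}
\|E_{>N/2}\,\U E_k\|_{\HS}^2\le\kappa^2h_k\qquad(k\le2N).
\end{equation}
By Lemmas \ref{harmonics}(b) and \ref{lift}, a fixed multiple of $\U D_l^*$ satisfies hypothesis (i) of Proposition \ref{criterion}, with $C\kappa$ in place of $\kappa$.

\smallskip\noindent\emph{Step 2: hypothesis {\rm(ii)}.} Let $1\le q\le N/8$ and $\E=\bigoplus_{N+r\le k\le N+q-r}\Har_k$. For $v\in\E$, the product $wv$ involves only degrees between $N$ and $N+q$. By Lemma \ref{lift}, $E_{\ge N}\U v=wv$. So $\U$ maps $\E$ injectively into $\J_{N+q}$. By (\ref{dimension}) and Lemma \ref{lift}, the image has codimension at most $CN^{d-1}$.

By (\ref{shells}), we have $\|E_{>N/2}\,\U v\|\le T^{1/2}\|v\|$ on a subspace of $\E$ of codimension at most $\kappa^2T^{-1}\dim\E$.

Let $G=\{x\in\Sph^d\mid|w(x)|<2T^{-1/2}\}$. At each point of $G$ some coordinate is $O(T^{-1/(2r)})$, so the normalized measure satisfies $|G|\le CT^{-1/(2r)}$. The form $v\mapsto\|\chi_Gv\|^2$ on $\E$ has trace $|G|\dim\E$. It is therefore at most $\frac34\|v\|^2$ on a subspace of codimension at most $\frac43|G|\dim\E$. On that subspace, $\|wv\|\ge T^{-1/2}\|v\|$.

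On the intersection of the two subspaces, $\|E_{>N/2}\,\U v\|\le T\|E_{\ge N}\U v\|$. Since $\dim\E\le CqN^{d-1}$, hypothesis (ii) holds with $T=(C\kappa)^{4r}$ and $\nu=CN^{d-1}$. Proposition \ref{criterion} gives $N\le C\exp\exp(C\kappa^{8r+2})$. The theorem follows with $\beta=1/(8r+2)$.
\end{proof}

\begin{remark}
We do not claim that the rates in Theorems \ref{main_poly} and \ref{main_Sobolev} are sharp. They grow very slowly, so they are compatible with the good behavior of computed nodes at moderate degrees. The theorems do not determine the minimal growth of the Lebesgue constant, which is the quantity studied numerically in \cite{WS}.
\end{remark}

\end{document}
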